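\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}

\title{A Short Proof of Strong Positive Recurrence\\ for Strongly Entropy Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
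Delplanque and Li proved that a $C^\infty$ self-map of a closed $d$-manifold with $h_{\rm top}(f)>(d-1)R(f)$ is \emph{expanding strongly positively recurrent}, whatever its critical set. We give a short proof. A quantitative Sard estimate and a count of orbits show that $\log|\Jac f|$ is uniformly integrable for measures of almost maximal entropy. The maximal ergodic inequality then yields Pesin blocks of measure close to one. A separate argument shows that the multiplicative constant of the blocks can be fixed before their tempering rate.
\end{abstract}

\tableofcontents

\section{Introduction}

For a uniformly expanding map, all orbits obey the same expansion estimates, and the statistical properties of the measures of maximal entropy (MME) rest on this uniformity. Critical points destroy it. An invariant measure may have only positive Lyapunov exponents while its typical orbits lose arbitrarily much expansion in a single step.

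\emph{Strong positive recurrence} (SPR), defined for diffeomorphisms by Buzzi-Crovisier-Sarig \cite{BCS2}, is a substitute for uniformity. It asks that all ergodic measures of large entropy give definite mass to one Pesin block. Delplanque and Li \cite{DL2} adapted the notion to non-invertible maps, under the name \emph{expanding-SPR}. They established it for \emph{strongly entropy expanding} (SEE) maps, with no hypothesis on the critical set.

\begin{theorem}[Theorem C of \cite{DL2}]\label{thm:DL}
Every SEE map is expanding-SPR.
\end{theorem}

Their proof splits orbits into hyperbolic and neutral parts, and controls the neutral parts by a tree of Yomdin reparametrizations. In this paper we prove the theorem by a direct count of orbits, using no result of \cite{DL2}.

\subsection{Preliminaries}\label{sec:pre}

Let $f$ be a $C^\infty$ self-map of a closed Riemannian manifold $\M$ of dimension $d$. We write
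$$
h:=h_{\rm top}(f),\qquad R(f):=\lim_{n\to\infty}\frac1n\log^+\|df^n\|_\infty,\qquad \chi_*:=h-(d-1)R(f).
$$
Measures are invariant Borel probability measures, and $h(\nu)$ is the entropy of $\nu$. An MME is a measure with $h(\nu)=h$; almost all of its ergodic components are MMEs. The natural extension $(\hat\M,\hat f)$ is the shift on the space of full orbits $\hat x=(x_n)_{n\in\bbZ}$. We set $\vartheta_n(\hat x):=x_n$ and denote by $\hat\nu$ the lift of $\nu$. Birkhoff sums are written $S_k\varphi:=\sum_{0\le i<k}\varphi\circ f^i$.

Let $m(\cdot)$ be the conorm and $L:=\max\{1,\|df\|_\infty\}$. We use the functions
$$
u(x):=d\log L-\log|\Jac_xf|\ \ge 0,\qquad \phi_k(x):=-\log m(d_xf^k),
$$
which are continuous with values in $(-\infty,+\infty]$. The conorm is supermultiplicative and $|\Jac f|\le L^{d-1}m(df)$, so
\begin{equation}\label{eq:sub}
\phi_{j+k}\le\phi_j+\phi_k\circ f^j,\qquad \phi_1\le u.
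\end{equation}

For $X\subseteq\M$, let $\cN(X,n,\delta)$ be the least cardinality of a cover of $X$ by sets of diameter at most $\delta$ for the Bowen distance $\max_{0\le i<n}\dist(f^ix,f^iy)$. Then
\begin{equation}\label{eq:cover}
\cN(X,n+k,\delta)\le\cN(X,n,\delta)\,\cN(f^nX,k,\delta),\qquad
\lim_{n\to\infty}\tfrac1n\log\cN(\M,n,\delta)\le h.
\end{equation}

Besides Birkhoff's theorem, we rely on five classical facts.

\begin{itemize}
\item[(F1)] \emph{Oseledets' theorem and Ruelle's inequality} \cite{Rue79} \cite{Rue78}. Let $\nu$ be ergodic, with exponents $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$. Then $\phi_k/k\to-\lambda_d$ almost everywhere, $\sum_i\lambda_i=\int\log|\Jac f|\,d\nu$, and $h(\nu)\le\sum_i\lambda_i^+$. Since $\lambda_i^+\le R(f)$, the condition $h(\nu)>(d-1)R(f)$ implies
$$
\lambda_d\ge h(\nu)-(d-1)R(f)>0\quad\text{and}\quad\int u\,d\nu\le d\log L.
$$

\item[(F2)] \emph{Katok's entropy formula} \cite{Kat} \cite{BK}. Let $\nu$ be ergodic, and let $X_N$, for $N$ in an infinite set of positive integers, be Borel sets with $\inf_N\nu(X_N)>0$. Then
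$$
h(\nu)\le\lim_{\delta\to0}\liminf_{N\to\infty}\tfrac1N\log\cN(X_N,N,\delta).
$$

\item[(F3)] \emph{$C^\infty$ maps have zero tail entropy} \cite{Buz}. For every $\eta>0$ there is $\delta>0$ such that, for each $\delta'>0$ and all large $N$,
$$
\cN(X,N,\delta')\le e^{\eta N}\cN(X,N,\delta)\quad\text{for all }X\subseteq\M.
$$
Moreover, $\nu\mapsto h(\nu)$ is upper semi-continuous \cite{New}.

\item[(F4)] \emph{The maximal ergodic inequality} \cite{Wal}. In a probability preserving system, if $W\ge0$ and $\varepsilon>0$, the set $\{\sup_{n\ge1}S_nW/n>\varepsilon\}$ has measure at most $\varepsilon^{-1}\int W$.

\item[(F5)] \emph{The Tarski-Seidenberg theorem} \cite{BCR}. A linear projection of a semialgebraic set is semialgebraic.
\end{itemize}

\subsection{Statements of main results}

The next three definitions are those of \cite{DL2}. In the first one we use the identity $\|d_{\hat f^n\hat x}\hat f^{-k}\|=\exp\phi_k(x_{n-k})$.

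\begin{definition}[Pesin block]
For $C,\varepsilon,\chi>0$, let $\Lambda_{C,\varepsilon,\chi}$ be the set of $\hat x\in\hat\M$ such that
\begin{equation}\label{eq:block}
\phi_k(x_{n-k})<\log C+\varepsilon|n|-\chi k\qquad\text{for all }n\in\bbZ,\ k\ge0.
\end{equation}
\end{definition}

\begin{definition}[Expanding-SPR]\label{def:SPR}
We call $f$ \emph{expanding-SPR} if some $C,\chi>0$ have the following property. For each $\varepsilon>0$ there are $h_0\in(0,h)$ and $\tau>0$ such that $\hat\nu(\Lambda_{C,\varepsilon,\chi})>\tau$ whenever $\nu$ is ergodic and $h(\nu)>h_0$.
\end{definition}

\begin{definition}[SEE]
The $C^\infty$ map $f$ is \emph{SEE} if $\chi_*>0$.
\end{definition}

The main estimate bounds the contribution of the critical region by the entropy deficit.

\begin{maintheorem}[Uniform integrability]\label{thm:UI}
Let $f$ be SEE. There is $\Gamma>0$ with the following property. For each $\eta>0$ there is $T>0$ such that every ergodic $\nu$ with $h(\nu)>(d-1)R(f)$ satisfies
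$$
\int_{\{u\ge T\}}u\,d\nu\le\Gamma\big(h-h(\nu)\big)+\eta.
$$
\end{maintheorem}

From it we obtain Pesin blocks of almost full measure.

\begin{maintheorem}\label{thm:tight}
Let $f$ be SEE, $0<\chi<\chi_*$, $\varepsilon>0$ and $0<\tau<1$. There are $C>0$ and $h_0\in(0,h)$ such that $\hat\nu(\Lambda_{C,\varepsilon,\chi})>\tau$ for every ergodic $\nu$ with $h(\nu)>h_0$.
\end{maintheorem}

Here $C$ is chosen after $\varepsilon$. This is the order of quantifiers in \cite{BCS2}, and it is also the order in which the proof in \cite[Section 2.3]{DL2} chooses its constants. So Theorem \ref{thm:tight}, proved in Sections \ref{sec:SPR} and \ref{sec:UI}, already gives the full conclusion of that proof. Definition \ref{def:SPR}, read literally, asks in addition for one $C$ that works for all $\varepsilon$. We supply this in Section \ref{sec:const}, so that Theorem \ref{thm:DL} holds under either reading.

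\begin{maintheorem}\label{thm:SPR}
Let $f$ be SEE. Then $f$ satisfies Definition \ref{def:SPR}, with $\chi=\chi_*/4$ and with $C$ independent of $\varepsilon$.
\end{maintheorem}

\subsection{Consequences}

Theorem \ref{thm:UI} controls the defect of continuity of the sum of the exponents. The case $h'=h$ below is the continuity statement of \cite[Corollary 2.2]{DL2}.

\begin{corollary}
Let $f$ be SEE, and let $\nu_j\to\mu$ be ergodic measures with $h(\nu_j)\to h'>(d-1)R(f)$. Then
$$
\limsup_{j\to\infty}\Big|\int\log|\Jac f|\,d\nu_j-\int\log|\Jac f|\,d\mu\Big|\le\Gamma(h-h').
$$
\end{corollary}

\begin{proof}
The functions $\min\{u,T\}$ are continuous and increase to $u$, so $\int u\,d\mu\le\liminf_j\int u\,d\nu_j<\infty$. Conversely, Theorem \ref{thm:UI} gives, for every $\eta>0$,
$$
\limsup_j\int u\,d\nu_j\le\int\min\{u,T\}\,d\mu+\Gamma(h-h')+\eta,
$$
and the integral on the right is at most $\int u\,d\mu$.
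\end{proof}

In \cite[Section 3]{DL2}, exponential mixing and limit theorems are derived from expanding-SPR and a symbolic coding, under the hypotheses that the coding requires. We do not revisit that step.

\subsection{Contexts of previous works}

Buzzi-Crovisier-Sarig proved the entropic continuity of exponents for smooth surface diffeomorphisms \cite{BCS1} and deduced SPR from it \cite{BCS2}. Burguet \cite{Bur} treated finite smoothness. Delplanque and Li dealt with one-dimensional maps \cite{DL1} and then with SEE maps \cite{DL2}. Burguet-Liao-Tong \cite{BLT} have since obtained continuity and SPR for diffeomorphisms of large entropy in any dimension. All these continuity results use reparametrizations built along orbits.

The closest predecessor of our argument is Li's paper \cite{Li} on one-dimensional maps with non-flat critical points. There, a failure of uniform integrability forces orbits to shadow the finitely many critical orbits for a definite fraction of the time, and this costs entropy. We keep that strategy. We replace the shadowing by Yomdin's quantitative Sard theorem \cite{Yom83}, which applies in every dimension and to every critical set. Lemma \ref{lem:sard} is a special case of Yomdin's theorem. We prove it, following his method of polynomial approximation.

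The compactness argument in Section \ref{sec:SPR} comes from \cite{BCS2}. The use of uniform integrability to run it in the presence of critical points comes from \cite{DL2}. Lemma \ref{lem:greedy} uses the greedy decomposition familiar from proofs of Kingman's theorem \cite{Ste}. Section \ref{sec:const} combines standard Pesin theory and horseshoes of inverse branches \cite{Kat} \cite{Gel} with a word insertion argument of a kind known for subshifts, see for instance \cite{GP}.

\subsection{Ideas of the proof}

Suppose that $|\Jac_xf^n|\le t$. By the quantitative Sard theorem, $f^nx$ lies in a set which at scale $t$ has dimension barely more than $d-1$. For roughly the next $|\log t|/R(f)$ iterates, such a set produces orbits at a rate barely more than $(d-1)R(f)$, hence less than $h$.

Applying the Sard theorem directly to $f^n$ costs a factor $e^{O(n)}$, because of the high derivatives of $f^n$. Iterated reparametrization is the usual way to avoid this loss. Our observation is that the loss is affordable. We only consider $t$ of the form $e^{-Kn}$ with $K$ a large constant. The period of low complexity then lasts a large multiple of $n$, and its gain exceeds the loss. A stopping rule shows that these periods fill a fraction at least $K^{-1}\int_{\{u\ge T\}}u\,d\nu$ of a typical orbit. Thus the size of $K$ only affects the constant $\Gamma$ in Theorem \ref{thm:UI}.

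For Theorem \ref{thm:tight}, we bound the whole lack of expansion by Birkhoff sums of one nonnegative function with small integral. The maximal inequality then gives all the conditions \eqref{eq:block} at once, with no Pliss sets or tempered envelopes.

Yomdin's reparametrization theory \cite{Yom87} enters only through the classical fact (F3), which concerns neither exponents nor critical points. Since our constants are not sharp, we do not recover the decomposition of limit measures in \cite[Theorem B]{DL2} or its $C^r$ version. They are not needed for SPR.

\section{From uniform integrability to SPR}\label{sec:SPR}

In this section we deduce Theorem \ref{thm:tight} from Theorem \ref{thm:UI}.

\subsection{An additive bound for the conorm}

Given $\chi',T>0$ and an integer $N\ge1$, set
$$
E_N:=\{\phi_N\ge-\chi'N\},\qquad W:=(u+\chi')\cdot1_{E_N\cup\{u\ge T\}}.
$$
The set $E_N$ is closed, and $W\ge0$.

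\begin{lemma}\label{lem:greedy}
For all $k\ge0$, we have $\phi_k\le N(T+\chi')-\chi'k+S_kW$ on $\M$.
\end{lemma}

\begin{proof}
For $k<N$, use $\phi_k\le S_ku$ and $u+\chi'\le T+\chi'+W$. For $k\ge N$, \eqref{eq:sub} gives
$$
\phi_k(x)\le
\begin{cases}
-\chi'N+\phi_{k-N}(f^Nx)&\text{if }x\notin E_N,\\
W(x)-\chi'+\phi_{k-1}(fx)&\text{if }x\in E_N,
\end{cases}
$$
and we conclude by induction on $k$.
\end{proof}

\subsection{Pesin blocks of large measure}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Decreasing $\varepsilon$ shrinks the block, so we may assume that $\chi':=\chi+\varepsilon<\chi_*$. If the statement fails, there are ergodic measures $\nu_j$ with
$$
h(\nu_j)\to h\quad\text{and}\quad\hat\nu_j(\Lambda_{j,\varepsilon,\chi})\le\tau.
$$
We may assume that $\nu_j\to\mu$. By (F3), $\mu$ is an MME. Applying (F1) to its ergodic components, we get $\lim\phi_N/N\le-\chi_*<-\chi'$ at $\mu$-almost every point. Hence $\mu(E_N)\to0$.

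Let $\eta:=\varepsilon(1-\tau)/8$. By Theorem \ref{thm:UI}, there is $T\ge\chi'$ with $\int_{\{u\ge T\}}u\,d\nu_j<\eta$ for large $j$. Then choose $N$ with $(T+\chi')\mu(E_N)<\eta$. Since $E_N$ is closed, for large $j$ we have
$$
\int W\,d\nu_j\le(T+\chi')\nu_j(E_N)+2\int_{\{u\ge T\}}u\,d\nu_j<3\eta.
$$

Apply (F4) to $\hat f$ and to $\hat f^{-1}$. On a set of $\hat\nu_j$-measure at least $1-6\eta/\varepsilon>\tau$,
$$
\sum_{0\le i<n}W(x_i)\le\varepsilon n\quad\text{and}\quad\sum_{-n\le i<0}W(x_i)\le\varepsilon n\qquad\text{for all }n\ge0.
$$
For $\hat x$ in this set, $n\in\bbZ$ and $k\ge0$, it follows that
$$
S_kW(x_{n-k})\le\varepsilon\big(n^++(k-n)^+\big)\le\varepsilon(|n|+k).
$$
By Lemma \ref{lem:greedy}, $\phi_k(x_{n-k})\le N(T+\chi')+\varepsilon|n|-\chi k$. So the set lies in $\Lambda_{j,\varepsilon,\chi}$ once $\log j>N(T+\chi')$, which is a contradiction.
\end{proof}

\section{Proof of the uniform integrability}\label{sec:UI}

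\subsection{Near-critical values}

Fix an integer $r\ge1$ and let $s:=d-1+d/r$.

\begin{lemma}[Quantitative Sard lemma \cite{Yom83}]\label{lem:sard}
Let $g:[0,1]^d\to\bbR^d$ be smooth, with $\|d^jg\|_\infty\le1$ for $1\le j\le r+1$, and let $0<t\le1$. Then $g(\{|\det dg|\le t\})$ can be covered by $O(t^{-s})$ sets of diameter $O(t)$. The implied constants depend only on $r$ and $d$.
\end{lemma}

\begin{proof}
Cut $[0,1]^d$ into $O(t^{-d/r})$ closed cubes of side at most $t^{1/r}$. Let $Q$ be one of them, and let $P$ be the Taylor polynomial of $g$ of degree $r$ at a vertex of $Q$. On $Q$, both $\|g-P\|$ and $\|dg-dP\|$ are $O(t)$. So, for a suitable $C_0=C_0(r,d)$, the set $g(Q\cap\{|\det dg|\le t\})$ lies within distance $O(t)$ of
$$
F_0:=P\big(Q\cap\{|\det dP|\le C_0t\}\big).
$$
It suffices to cover $F_0$ by $O(t^{1-d})$ balls of radius $t$. This compact set has diameter $O(1)$, and it has volume at most $C_0t$ by the area formula.

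We thicken $F_0$ in one coordinate direction at a time, setting
$$
F_i:=F_{i-1}+[-t,t]e_i,\qquad 1\le i\le d.
$$
By (F5), the condition $y+ve_i\in F_{i-1}$ is a Boolean combination of polynomial inequalities, depending only on $r,d,i$, in the variables $v$, $y$, $t$, the vertices of $Q$ and the coefficients of $P$. Hence every line parallel to $e_i$ meets $F_{i-1}$ in $O(1)$ intervals, possibly reduced to points. The thickening lengthens each interval by $2t$, so Fubini's theorem gives $\vol F_i\le\vol F_{i-1}+O(t)$.

Thus $F_d$, which contains the $t$-neighborhood of $F_0$, has volume $O(t)$. A maximal $t$-separated subset of $F_0$ therefore has $O(t^{1-d})$ points, and the balls of radius $t$ around them cover $F_0$.
\end{proof}

\begin{lemma}\label{lem:iterate}
There is $b>0$ such that, for all $n\ge1$ and $0<t\le1$, the set $f^n(\{|\Jac f^n|\le t\})$ can be covered by $O(t^{-s})$ sets of diameter $O(e^{bn}t)$. The implied constants do not depend on $n$ or $t$.
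\end{lemma}

\begin{proof}
Cover $\M$ by the images of finitely many smooth maps $\alpha:[0,1]^d\to\M$. Cover it also by finitely many compact sets $V$, each equipped with a smooth map $\pi_V:\M\to\bbR^d$ which is bi-Lipschitz on $V$ (a chart multiplied by a cutoff function).

The linear operator $\varphi\mapsto\varphi\circ f$ is bounded on $C^{r+1}(\M,\bbR^d)$, so the $C^{r+1}$ norm of $\pi_V\circ f^n$ grows at most exponentially in $n$. Hence, for $b$ large enough, all the maps
$$
g:=e^{-bn}\,\pi_V\circ f^n\circ\alpha,\qquad n\ge1,
$$
satisfy the hypothesis of Lemma \ref{lem:sard}, as well as $|\det dg|\le|\Jac f^n|\circ\alpha$. Take the covers given by that lemma, dilate them by $e^{bn}$, and pull them back by $\pi_V|_V$.
\end{proof}

\subsection{Entropy after a collapse of volume}

From now on, $f$ is SEE.

\begin{proposition}\label{prop:thin}
There are $c>0$, an integer $\kappa\ge2$ and $K>d\log L$ such that the sets $Z_n:=\{S_nu\ge Kn\}$ have the following property. For every $\delta>0$ and all large enough $n$,
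\begin{equation}\label{eq:thin}
\cN(Z_n,\kappa n,\delta)\le e^{(h-c)\kappa n}.
\end{equation}
\end{proposition}

\begin{proof}
Since $h>(d-1)R(f)$, we can choose $\lambda>R(f)$ and $r$ so that $s\lambda<h$. Let $b$ be given by Lemma \ref{lem:iterate}. Set $c:=(h-s\lambda)/2$, take an integer $\kappa\ge2$ with $c\kappa>h+1+sb$, and let
$$
K:=d\log L+b+\kappa\lambda.
$$
On $Z_n$ we have $|\Jac f^n|\le t:=e^{-(b+\kappa\lambda)n}$. By Lemma \ref{lem:iterate}, $f^nZ_n$ is covered by $O(t^{-s})$ sets of diameter $O(e^{-\lambda\kappa n})$. Since $\lambda>R(f)$, we have $\max_{j\le\kappa n}\|df^j\|_\infty=o(e^{\lambda\kappa n})$. So, for large $n$, these sets keep a diameter at most $\delta$ during $\kappa n$ iterates. By \eqref{eq:cover}, for large $n$,
\begin{align*}
\cN(Z_n,\kappa n,\delta)&\le\cN(\M,n,\delta)\,\cN(f^nZ_n,\kappa n,\delta)\\
&\le e^{(h+1)n}\cdot O\big(e^{s(b+\kappa\lambda)n}\big)\le e^{(c+s\lambda)\kappa n}=e^{(h-c)\kappa n}.\qedhere
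\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:UI}}

\begin{proof}
\textbf{Step 1:} Choice of the constants.

Let $c,\kappa,K$ be given by Proposition \ref{prop:thin}. Fix $\eta>0$ and let $\delta$ be given by (F3). By \eqref{eq:cover}, there is $D\ge1$ with
\begin{equation}\label{eq:gap}
\cN(\M,k,\delta)\le De^{(h+\eta)k}\qquad\text{for all }k\ge1.
\end{equation}
Choose $n_0$ such that \eqref{eq:thin} holds for all $n\ge n_0$ and $\log(eDn_0)\le\eta n_0$. Set $T:=Kn_0$.

Call an integer interval \emph{thin for $x$} if it has the form $[i,i+\kappa n)$ with $n\ge n_0$ and $f^ix\in Z_n$. For $\theta\in\bbR$, let $X_N(\theta)$ be the closed set of points $x$ having a family of disjoint thin intervals in $[0,N)$ of total length at least $\theta N$.

\medskip
\textbf{Step 2:} Thin intervals cost entropy.

A family as above is determined by the set of first and last elements of its intervals. This set has at most $N/n_0$ points, since each interval has length at least $2n_0$. So the number of possible families is at most
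$$
\sum_{j\le N/n_0}\binom Nj\le(en_0)^{N/n_0}.
$$
Fix one family. It leaves at most $N/n_0+1$ gaps in $[0,N)$. To cover the points that admit this family, use \eqref{eq:thin} on each interval and \eqref{eq:gap} on each gap, and multiply by \eqref{eq:cover}. Summing over the families gives
$$
\cN(X_N(\theta),N,\delta)\le(en_0)^{N/n_0}D^{N/n_0+1}e^{(h+\eta-c\theta)N}\le De^{(h+2\eta-c\theta)N}.
$$
By (F2) and (F3), for every ergodic $\nu$,
\begin{equation}\label{eq:cost}
\nu(X_N(\theta))\to1\quad\Longrightarrow\quad h(\nu)\le h+3\eta-c\theta.
\end{equation}

\medskip
\textbf{Step 3:} Typical orbits have many thin intervals.

Let $\nu$ be ergodic with $h(\nu)>(d-1)R(f)$. If $u(x)\ge T$, then $x\in Z_{n_0}$, because $u\ge0$. For such $x$, let
$$
n(x):=\sup\{n:x\in Z_n\}\ \ge n_0.
$$
By (F1), $\int u\,d\nu<K$, so $n(x)$ is finite almost everywhere on $\{u\ge T\}$. When it is finite, $\kappa n(x)>n(x)$, and maximality gives
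\begin{equation}\label{eq:stop}
S_{\kappa n(x)}u(x)<K\kappa n(x).
\end{equation}

Fix $n_1$ and let $G:=\{x:u(x)\ge T,\ n(x)\le n_1\}$. Given $x$ and $N$, go through the times $0\le i<N-\kappa n_1$ in increasing order. Whenever $f^ix\in G$ and $i$ is not yet covered, select the interval $[i,i+\kappa n(f^ix))$. The selected intervals are disjoint, thin for $x$ and contained in $[0,N)$. They cover all visits to $G$ before time $N-\kappa n_1$. By \eqref{eq:stop}, the average of $u$ on each of them is less than $K$. Their total length is therefore at least
$$
K^{-1}S_{N-\kappa n_1}(u1_G)(x).
$$
By Birkhoff's theorem, \eqref{eq:cost} applies to every $\theta<K^{-1}\int_Gu\,d\nu$. Letting $n_1\to\infty$, we obtain
$$
\int_{\{u\ge T\}}u\,d\nu\le\frac Kc\big(h-h(\nu)+3\eta\big).
$$
Since $\eta$ is arbitrary and $T$ does not depend on $\nu$, the theorem holds with $\Gamma=K/c$.
\end{proof}

This also completes the proof of Theorem \ref{thm:tight}.

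\section{A constant independent of the tempering rate}\label{sec:const}

In this section we deduce Theorem \ref{thm:SPR} from Theorem \ref{thm:tight}. With $C$ fixed and $\varepsilon$ small, a point of $\Lambda_{C,\varepsilon,\chi}$ must expand uniformly for a long time. We produce such points by inserting into typical orbits many turns around a fixed repelling cycle. We then show that every MME gives positive mass to the modified orbits. The letters used for constants in Section \ref{sec:UI} are now free.

\subsection{Inverse branches and loops}

We first recall the local unstable manifold theorem in the expanding case.

\begin{lemma}\label{lem:branch}
Let $K\ge1$ and $0<\varepsilon\le\chi/5$. There is $\rho>0$, smaller than the convexity radius of $\M$, with the following property. For each $\hat x\in\Lambda_{K,\varepsilon,\chi}$ there are smooth maps $g_{\hat x,k}:B(x_0,\rho)\to\M$, $k\ge0$, with $g_{\hat x,0}=\mathrm{id}$, $f\circ g_{\hat x,k+1}=g_{\hat x,k}$, $g_{\hat x,k}(x_0)=x_{-k}$, and
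\begin{equation}\label{eq:branch}
\phi_k\circ g_{\hat x,j+k}\le\log(2K)+\varepsilon j-\chi k\qquad\text{for all }j,k\ge0.
\end{equation}
In particular, $\|dg_{\hat x,k}\|_\infty\le2Ke^{-\chi k}$.
\end{lemma}

\begin{proof}
Let $K_j:=Ke^{\varepsilon j}$ and $A_j:=(d_{x_{-j-1}}f)^{-1}$. On $T_{x_{-j}}\M$, consider the norm $|v|_j:=\sup_{k\ge0}e^{\chi k}\|A_{j+k-1}\cdots A_jv\|$. By \eqref{eq:block},
$$
\|v\|\le|v|_j\le K_j\|v\|,\qquad|A_jv|_{j+1}\le e^{-\chi}|v|_j,\qquad\|A_j\|\le K_j.
$$
Read $f$ in the exponential charts at $x_{-j-1}$ and $x_{-j}$. By the inverse function theorem, it has an inverse $\psi_j$ on the ball of radius $(DK_j^2)^{-1}$, with $\psi_j(0)=0$ and $\|d_v\psi_j-A_j\|\le DK_j^3\|v\|$. Here $D$ depends only on $f$ and $\M$.

For small $\rho$, this ball contains $U_j:=\{\|v\|\le2K\rho e^{-\chi j}\}$ for every $j$. On $U_j$, the norm of $d\psi_j$ from $|\cdot|_j$ to $|\cdot|_{j+1}$ is at most
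$$
e^{-\chi}+K_{j+1}\cdot DK_j^3\cdot2K\rho e^{-\chi j}\le e^{-\chi}\big(1+D'\rho e^{-\chi j/5}\big),
$$
with $D'$ independent of $j$, $\rho$ and $\hat x$. Take $\rho$ so small that $\prod_{j\ge0}(1+D'\rho e^{-\chi j/5})\le3/2$.

By induction on $j$, the map $\psi_{j-1}\circ\dots\circ\psi_0$ is defined on the ball of radius $\rho$, has derivative at most $\frac32Ke^{-\chi j}$, and so takes values in $U_j$. On its image, the derivative of $\psi_{j+k-1}\circ\dots\circ\psi_j$ is at most $\frac32K_je^{-\chi k}$. For small $\rho$, passing back from the charts to $\M$ changes these bounds by a factor at most $4/3$.
\end{proof}

A \emph{box} of the block $\Lambda_{K,\varepsilon,\chi}$ is a pair $(A,B)$, where $B=\overline B(p,2s)$ with $0<s\le\rho/3$, and $A$ is a Borel subset of $\Lambda_{K,\varepsilon,\chi}\cap\vartheta_0^{-1}B(p,s)$. For $\hat x\in A$, the map $g_{\hat x,k}$ is defined on $B$ and is $2Ke^{-\chi k}$-Lipschitz there.

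A \emph{loop of length $k\ge1$} is a $C^1$ map $g:B\to B$ with $f^k\circ g=\mathrm{id}$. Loops can be composed, and their lengths add. We need three properties.

\begin{itemize}
\item[(L1)] If $\hat x$ and $\hat f^{-k}\hat x$ lie in $A$ and $6Ke^{-\chi k}\le1$, then $g_{\hat x,k}|_B$ is a loop. Indeed, its image lies within distance $s$ of $x_{-k}\in B(p,s)$.

\item[(L2)] Two loops of length $k$ that agree at one point are equal. Indeed, $f^k$ is a local diffeomorphism near the image of a loop, so the set where they agree is open and closed in $B$.

\item[(L3)] There are at most $e^{kh}$ loops of length $k$. Indeed, by (L2), distinct loops $g_1,\dots,g_q$ of length $k$ have disjoint compact images, at mutual distances larger than some $\delta>0$. The $q^j$ points $g_{i_1}\circ\dots\circ g_{i_j}(p)$ are $(j,\delta)$-separated for $f^k$, so $\log q\le h_{\rm top}(f^k)=kh$.
\end{itemize}

\subsection{Inserting a loop}

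Let $(A,B)$ be a box of $\Lambda_{K,\varepsilon,\chi}$ and let $w$ be a loop of length $\ell$. For $\hat x\in A$, let $\Phi_w(\hat x)$ be the full orbit $\hat y$ determined by
$$
y_{-\ell-k}=g_{\hat x,k}(w(x_0)),\qquad k\ge0.
$$
This orbit shadows the past of $\hat x$, follows $w$, and then coincides with the future of $\hat x$.

\begin{lemma}[Insertion lemma]\label{lem:insert}
If $\mu$ is an ergodic MME and $\hat\mu(A)>0$, then the closure $F$ of $\Phi_w(A)$ satisfies $\hat\mu(F)>0$.
\end{lemma}

\begin{proof}
Suppose that $\hat\mu(F)=0$. We will construct more loops than (L3) allows.

\medskip
\textbf{Step 1:} Choice of the constants.

Let $a:=\hat\mu(A)$ and $\tau:=ae^{-\ell h}/16$. The sets $\vartheta_{-J}^{-1}(\vartheta_{-J}F)$ decrease to the compact set $F$ as $J\to\infty$. Hence there are $J\ge\ell$ and $\gamma>0$ with $\mu(V_{2\gamma})<\tau$, where $V_\gamma$ denotes the closed $\gamma$-neighborhood of $\vartheta_{-J}F$.

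Choose $k_0\ge J$ so large that (L1) applies to all $k\ge k_0$, and that $\sigma:=2Ke^{-\chi k_0}\diam B$ satisfies
$$
\sigma\le\gamma\quad\text{and}\quad2K\Lip(w)\,\sigma\le\gamma.
$$
Let $q:=\lfloor\theta N\rfloor$, where $\theta>0$ is so small that, for large $N$,
$$
2k_0(q+2)\le aN/4\quad\text{and}\quad(q+1)(k_0+\ell)\le\tau N.
$$

\medskip
\textbf{Step 2:} Typical loops.

Let $Y_N$ be the set of $\hat x\in A\cap\hat f^NA$ such that, among the times $0\le t\le N$, at least $aN/2$ satisfy $\hat f^{-t}\hat x\in A$ and at most $\tau N$ satisfy $x_{-t}\in V_{2\gamma}$. By ergodicity, the Ces\`aro means of $\hat\mu(A\cap\hat f^NA)$ tend to $a^2$. With Birkhoff's theorem, this gives $\hat\mu(Y_N)\ge a^2/2$ for infinitely many $N$. We only consider such $N$, and take them large.

Let $\cG_N$ be the finite set of loops $g_{\hat x,N}|_B$ with $\hat x\in Y_N$. Their images cover $\vartheta_{-N}Y_N$, so the union of these images has $\mu$-measure at least $a^2/2$. For $g\in\cG_N$ and $0\le i\le N$, the map $f^i\circ g$ is $2K$-Lipschitz. Hence, for each $\delta$, the number $\cN(g(B),N,\delta)$ is bounded independently of $g$ and $N$. By (F2),
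\begin{equation}\label{eq:many}
\#\cG_N\ge e^{Nh-o(N)}.
\end{equation}
For each $g\in\cG_N$, fix one $\hat x\in Y_N$ with $g=g_{\hat x,N}|_B$.

\medskip
\textbf{Step 3:} Insertion.

Given $g$ and its $\hat x$, choose times $0=t_0<t_1<\dots<t_q<t_{q+1}=N$ with $\hat f^{-t_i}\hat x\in A$ and $t_{i+1}-t_i\ge k_0$. If the $q$ intermediate times are picked one after another, each has at least $aN/2-2k_0(q+2)\ge aN/4$ possible values. So there are at least $(aN/4)^q/q!$ choices.

By (L1) and (L2), $g=g_q\circ\dots\circ g_0$, where $g_i$ is the loop $g_{\hat f^{-t_i}\hat x,\,t_{i+1}-t_i}|_B$. Define
$$
G:=g_q\circ w\circ g_{q-1}\circ\dots\circ w\circ g_0,
$$
a loop of length $N':=N+q\ell$.

\medskip
\textbf{Step 4:} Each $G$ arises from few choices.

Let $z_{-j}:=f^{N'-j}(G(p))$ for $0\le j\le N'$, and let $I(G):=\{j:z_{-j}\in V_\gamma\}$. These depend only on $G$. For $0\le i\le q$ and $t_i\le t\le t_{i+1}$, we have
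$$
z_{-t-i\ell}=g_{\hat f^{-t_i}\hat x,\,t-t_i}(z_{-t_i-i\ell}),\qquad z_{-t_i-i\ell}\in B.
$$
Consequently
\begin{equation}\label{eq:shadow}
\dist(z_{-t-i\ell},x_{-t})\le\sigma\qquad\text{for }t_i+k_0\le t\le t_{i+1}.
\end{equation}
This accounts for all but at most $(q+1)(k_0+\ell)\le\tau N$ of the indices $j$. Since $\sigma\le\gamma$ and $\hat x\in Y_N$, we get $\#I(G)\le2\tau N$.

For $1\le i\le q$, let $j_i:=t_i+(i-1)\ell$. By \eqref{eq:shadow}, $z_{-j_i}$ is within $\sigma$ of $x_{-t_i}$. So the point
$$
z_{-j_i-J}=g_{\hat f^{-t_i}\hat x,\,J-\ell}\big(w(z_{-j_i})\big)
$$
is within $2K\Lip(w)\sigma\le\gamma$ of $\vartheta_{-J}\Phi_w(\hat f^{-t_i}\hat x)$. That is, $j_i+J\in I(G)$.

The loop $G$ and the set $\{j_1,\dots,j_q\}$ determine the times $t_i$. By (L2) they also determine each $g_i$, which has length $t_{i+1}-t_i$ and sends $z_{-t_i-i\ell}$ to $z_{-t_{i+1}-i\ell}$. Hence they determine $g$. So each $G$ arises from at most $\binom{\#I(G)}{q}\le(2\tau N)^q/q!$ choices of $g$ and $(t_i)$.

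By (L3) and \eqref{eq:many},
$$
e^{(N+q\ell)h}\ge\#\cG_N\cdot\Big(\frac a{8\tau}\Big)^q\ge e^{Nh-o(N)}\,2^qe^{q\ell h}.
$$
Thus $2^q\le e^{o(N)}$, which contradicts $q=\lfloor\theta N\rfloor$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SPR}}

\begin{proof}
Let $\chi:=\chi_*/4$. It suffices to consider $0<\varepsilon\le\chi$.

\medskip
\textbf{Step 1:} Choice of $C$.

By Theorem \ref{thm:tight}, some block $\Lambda^0:=\Lambda_{K_0,\chi/2,3\chi}$ has positive measure for every ergodic MME. Let $s_0$ be one third of the radius given by Lemma \ref{lem:branch} for $\Lambda^0$. Cover $\M$ by finitely many balls $B(p,s_0)$, and consider the boxes
$$
A_p:=\Lambda^0\cap\vartheta_0^{-1}B(p,s_0),\qquad B_p:=\overline B(p,2s_0).
$$
Keep those $p$ for which $A_p$ has positive measure for some ergodic MME. For each of them, Poincar\'e recurrence and (L1) give a loop $w_p$ of $B_p$, of some large length $\ell_p$, with $\|dw_p\|_\infty\le e^{-2\chi\ell_p}$. Fix these loops.

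Let $y\in B_p$ and $j\ge1$, and consider a segment $z,fz,\dots,f^kz$ of the orbit leading from $w_p^j(y)$ to $y$. It consists of complete turns of $w_p$ and at most two incomplete ones. The compact set $w_p(B_p)$ contains no critical point of $f^{\ell_p}$, so \eqref{eq:sub} gives
\begin{equation}\label{eq:cycle}
\phi_k(z)\le C_1-2\chi k,
\end{equation}
with one constant $C_1\ge0$ for all these segments and all $p$. Set $C:=e^{C_1+1}$. It does not depend on $\varepsilon$.

\medskip
\textbf{Step 2:} Every ergodic MME $\mu$ satisfies $\hat\mu(\Lambda_{C,\varepsilon,\chi})>0$.

Choose $p$ with $\hat\mu(A_p)>0$. By Theorem \ref{thm:tight}, there is $K$ such that $A_p\cap\Lambda_{K,\varepsilon/2,3\chi}$ has positive measure. Covering $\M$ by small enough balls, we find a box $(A,B)$ of $\Lambda_{K,\varepsilon/2,3\chi}$ with $A\subseteq A_p$, $B\subseteq B_p$ and $\hat\mu(A)>0$. Take $\hat x'\in A$ and a large $k_1$ with $\hat f^{-k_1}\hat x'\in A$. Since $\hat x'\in A_p$, the branch $g:=g_{\hat x',k_1}$ is defined on all of $B_p$, and $g(B_p)\subseteq B$ when $k_1$ is large enough.

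For $N\ge1$, the map $w:=g\circ w_p^{2N}|_B$ is a loop of $B$. Let $n_1:=N\ell_p$ and $\hat y\in\hat f^{-n_1}\Phi_w(A)$. The orbit $\hat y$ has four parts:
\begin{itemize}
\item[1)] on $(-\infty,-n_1-k_1]$, it follows branches that satisfy \eqref{eq:branch} with parameters $K,\varepsilon/2,3\chi$;
\item[2)] on $[-n_1-k_1,-n_1]$, it follows the fixed branch $g$;
\item[3)] on $[-n_1,n_1]$, it follows $w_p^{2N}$ and satisfies \eqref{eq:cycle};
\item[4)] on $[n_1,\infty)$, it is the forward orbit of a point of $\Lambda_{K,\varepsilon/2,3\chi}$.
\end{itemize}
Cut an interval $[n-k,n]$ according to these parts and apply \eqref{eq:sub}. Only the piece ending at $n$ can contribute a tempering term, and that term is at most $\varepsilon|n|/2$. Hence
\begin{equation}\label{eq:four}
\phi_k(y_{n-k})\le C_2+\tfrac\varepsilon2|n|-2\chi k,
\end{equation}
where $C_2$ depends on $K$, $C_1$ and $g$, but not on $N$ or $\hat y$.

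Fix $N\ge2C_2/\varepsilon$. If $[n-k,n]\subseteq[-n_1,n_1]$, use \eqref{eq:cycle}. Otherwise $|n|+k\ge N$, so $C_2\le\frac\varepsilon2(|n|+k)$, and we use \eqref{eq:four}. In both cases,
$$
\phi_k(y_{n-k})\le C_1+\varepsilon|n|-\chi k.
$$
These conditions are closed and $C_1<\log C$. So $\hat f^{-n_1}\big(\overline{\Phi_w(A)}\big)\subseteq\Lambda_{C,\varepsilon,\chi}$, and Lemma \ref{lem:insert} concludes this step.

\medskip
\textbf{Step 3:} Measures of almost maximal entropy.

Suppose that there are ergodic measures $\nu_j$ with $h(\nu_j)\to h$ and $\hat\nu_j(\Lambda_{C,\varepsilon,\chi})\to0$. We may assume that $\hat\nu_j\to\hat\mu$. By (F3), $\mu$ is an MME. Step 2, applied to its ergodic components, gives $a:=\hat\mu(\Lambda_{C,\varepsilon,\chi})>0$.

By Theorem \ref{thm:tight}, there is $K'$ with $\hat\nu_j(\Lambda_{K',\varepsilon/2,2\chi})>1-a/2$ for large $j$. The points of this block satisfy each inequality in \eqref{eq:block} for which $\frac\varepsilon2|n|+\chi k\ge\log K'$. The finitely many remaining inequalities define an open set $U\supseteq\Lambda_{C,\varepsilon,\chi}$, and $U\cap\Lambda_{K',\varepsilon/2,2\chi}\subseteq\Lambda_{C,\varepsilon,\chi}$. Therefore
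$$
\liminf_{j\to\infty}\hat\nu_j(\Lambda_{C,\varepsilon,\chi})\ge\hat\mu(U)-\frac a2\ge\frac a2,
$$
a contradiction. So $h_0$ and $\tau$ as in Definition \ref{def:SPR} exist. This proves Theorem \ref{thm:SPR}, and with it Theorem \ref{thm:DL}.
\end{proof}

\end{document}
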